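# Sharp Wasserstein thresholds for the quasineutral limit of the ionic Vlasov–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small a rough perturbation must be, in Wasserstein distance, to preserve the quasineutral limit of the Vlasov–Poisson system with massless electrons. Around regular solutions, the size $e^{-C/\varepsilon}$ suffices in every dimension, and this scale is optimal. Around smooth solutions, in $W_2$, any $C$ larger than the time integral of the Penrose growth rate works. For homogeneous equilibria no smaller $C$ does. Around Penrose stable solutions, polynomial smallness suffices. In dimension one the perturbed data may be arbitrary probability measures with finite first moment.

## 1. Introduction

On $\mathbb T^d\times\mathbb R^d$, with $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $0<\varepsilon\le1$, consider
$$
\partial_tf+v\cdot\nabla_xf+E_f\cdot\nabla_vf=0,\qquad E_f=-\nabla U_f,\qquad \varepsilon^2\Delta U_f=e^{U_f}-\rho_f,\qquad \rho_f=\int f\,dv. \tag{1}
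$$
The formal limit as $\varepsilon\to0$ is the kinetic isothermal Euler system, in which $U=\log\rho$.

A *solution* is a distributional solution $f\in C([0,T];\mathcal P_1)$, where $\mathcal P_1$ denotes the probability measures with finite first moment. If $d=1$, the field has bounded variation in $x$, and at a jump it takes the mean of its one-sided limits, as in [Ha]. If $d\ge2$, we require $\rho_f\in L^1(0,T;L^\infty)$, with no quantitative bound. For global existence see [HI] ($d=1$) and [GI] ($d=2,3$). Our estimates apply to every solution.

We compare a reference family $g=g_\varepsilon$ of solutions with a rough family $f=f_\varepsilon$. All hypotheses are uniform in $\varepsilon$. The basic ones are:

* **(H1)** $\int_0^T\|\rho_g(t)\|_\infty\,dt\le C_0$.
* **(H2)** If $d\ge2$, then $f_0\le C_0\langle v\rangle^{-k_0}$ for some $k_0>d$. If $d=1$, there is no condition.

### Previous results

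Grenier [Gr] justified the quasineutral limit of the electron model for analytic data. Han-Kwan and Rousset [HR] treated Penrose stable Sobolev data for the ionic model with linearized electron density.

Han-Kwan and Iacobelli [HI] introduced rough perturbations. For (1) with $d=1$ and analytic $g_0$, they proved that the limit persists if $W_1(f_0,g_0)\le\exp(-\exp(C\varepsilon^{-2}))$.

The best result I know of is due to Griffin-Pickering and Iacobelli [GI]; see also the survey [I2]. Under (H1), (H2) and some moment bounds, they prove that the limit persists if
$$
W_1(f_0,g_0)\le\exp(-C\varepsilon^{-\zeta}),\qquad \zeta=2\ \ (d=1),\qquad \zeta=11\ \ (d=2),\qquad \zeta=62\ \ (d=3), \tag{2}
$$
with a larger exponent if $d=3$ and $k_0<13/4$. They leave the optimal $\zeta$ open, even for $d=1$. They also require (2) when $g$ is Penrose stable.

In the other direction, no power of $\varepsilon$ is admissible near unstable equilibria ([HH] and the appendix of [GI]). Modulated energy methods need no rate, but they concern special limits: monokinetic ones [HK] and symmetric one-bump homogeneous ones [HH].

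### New results

**Theorem 1.** *Assume (H1) and (H2).*

*(a) If $d=1$, then*
$$
W_1(f(t),g(t))\le\frac2\varepsilon\exp\Big(\frac{20}{\varepsilon}\int_0^t\|\rho_g(s)\|_\infty\,ds\Big)W_1(f_0,g_0).
$$

*(b) Let $d\ge2$. Set $\zeta=1$ if*
$$
\int_0^T\big(\|E_g\|_\infty+\varepsilon^2\|\nabla E_g\|_\infty\big)\,dt\le C_0, \tag{L}
$$
*and $\zeta=d+1$ otherwise. There is $C_*$ such that $W_1(f_0,g_0)\le\exp(-C_*\varepsilon^{-\zeta})$ implies $\sup_{t\le T}W_1(f(t),g(t))\to0$ as $\varepsilon\to0$.*

Condition (L) holds whenever $\rho_g$ is uniformly positive and uniformly Lipschitz in $x$ (see §2). It therefore covers the usual analytic and Sobolev reference families.

For the finer result we assume that the reference family is smooth:

* **(S)** $\rho_g\ge c_0>0$, and for every $m$ we have $\sup_t\|\rho_g(t)\|_{C^m}\le C_m$ and $|\partial^\alpha_{x,v}g_0|\le C_m\langle v\rangle^{-m}$ for $|\alpha|\le m$.

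Only finitely many $m$, depending on $d$, are used. Stationary Schwartz profiles satisfy (S). So do the analytic families of [HI] on a short time interval, if their data are also uniformly smooth and rapidly decaying in $v$.

For a Schwartz function $\mu(v)$, $\operatorname{Re}\lambda>0$ and $k\in\mathbb R^d$, put $\hat\mu(k)=\int e^{-ik\cdot v}\mu\,dv$ and
$$
\chi_\mu(\lambda,k)=\int\frac{|k|^2\mu(v)\,dv}{(\lambda+ik\cdot v)^2}=|k|^2\int_0^\infty e^{-\lambda s}s\,\hat\mu(sk)\,ds,\qquad
\mathcal D_\mu=|k|^2+\int\mu\,dv+\chi_\mu .
$$
The *Penrose growth rate* $\gamma[\mu]$ is the supremum of $\operatorname{Re}\lambda$ over the zeros $(\lambda,k)$ of $\mathcal D_\mu$. It is $0$ if there are none.

Let $\gamma\ge0$ be a right-continuous step function on $[0,T]$, and put $\Gamma(t)=\int_0^t\gamma$. Consider the condition

* **(P)** $|\mathcal D_{g(t,x,\cdot)}(\lambda,k)|\ge c_0>0$ for all $t,x,k$ and all $\lambda$ with $\operatorname{Re}\lambda>\gamma(t)$.

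The case $\gamma=0$ is Penrose stability. Under (S), condition (P) always holds with $\gamma=(\sup\rho_g)^{1/2}$, because then $|\chi|\le|k|^2$.

**Theorem 2.** *Assume (S), (P) and (H2). Put*
$$
N=4(d+2)^2,\qquad \delta=\min\{W_2(f_0,g_0),\,W_1(f_0,g_0)^{1/2}\}.
$$
*There are $c,C,\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$ and $\delta\le c\,\varepsilon^Ne^{-\Gamma(T)/\varepsilon}$, then for all $t\le T$*
$$
W_1(f(t),g(t))+\|E_f-E_g\|_{L^2((0,t)\times\mathbb T^d)}\le C\varepsilon^{-2}e^{\Gamma(t)/\varepsilon}\,\delta .
$$

**Corollary 3.** *Assume (S), (H2) and $\sup_{t\le T}W_1(g_\varepsilon(t),\bar g(t))\to0$. Then $\sup_{t\le T}W_1(f_\varepsilon(t),\bar g(t))\to0$ in each of the following cases.*

*(a) $\bar g$ satisfies (P) with $\gamma=0$, and $W_1(f_0,g_0)\le\varepsilon^{2N+1}$.*

*(b) $\delta\le e^{-b/\varepsilon}$ for some $b>\int_0^T\sup_x\gamma[\bar g(t,x,\cdot)]\,dt$.*

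For $d=1$, case (a) admits empirical measures with polynomially many particles in $1/\varepsilon$, whereas (2) requires exponentially many.

**Theorem 4.** *Let $\mu$ be a Schwartz probability density on $\mathbb R^d$, and let $0<b<T\gamma[\mu]$. There are $\varepsilon_j\to0$, times $t_j\le T$, and classical solutions $f_j$ of (1) on $[0,t_j]$ with $\varepsilon=\varepsilon_j$, satisfying (H2), such that*
$$
W_2(f_j(0),\mu)\le e^{-b/\varepsilon_j},\qquad \inf_jW_1(f_j(t_j),\mu)>0 .
$$
*Densities with $\gamma[\mu]>0$ exist in every dimension.*

In comparison with [GI], these results give the following.

1. Under the hypotheses of [GI], the exponents $2,11,62$ become $1,3,4$.
2. For $d=1$, and for every $d$ under (L), the optimal exponent is $\zeta=1$.
3. Around an unstable equilibrium, the $W_2$ threshold is exactly $\exp\big(-(T\gamma[\mu]+o(1))/\varepsilon\big)$.
4. Around smooth Penrose stable solutions, a power of $\varepsilon$ replaces the exponential.

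As in [GI], convergence of the reference family is an input. I do not claim that $N$ or $d+1$ is optimal. In $W_1$, the constant in item 3 is determined only up to a factor 2.

The main new tool is Lemma 10. It shows that the high frequencies of $\rho_f-\rho_g$ are much smaller than the distance between trajectories, without any smoothness of $f$. This allows us to linearize around $g$.

## 2. Preliminaries

Constants $c,C$ are independent of $\varepsilon$. We write $\|\cdot\|_p$ for the $L^p(\mathbb T^d)$ norm, and
$$
u=U_f-U_g,\qquad F=E_f-E_g=-\nabla u .
$$

**Elliptic estimates.** A solution of $\varepsilon^2\Delta U=e^U-\rho$ satisfies $\int e^U=1$. The maximum principle gives $\inf\rho\le e^U\le\sup\rho$. Testing the difference of the two Poisson equations against $u$, and using that the exponential is increasing, gives
$$
\varepsilon^2\|F\|_2\le C\|\rho_f-\rho_g\|_{H^{-1}}. \tag{3}
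$$
We also use the standard estimates
$$
\|\nabla u\|_\infty\le C\big(r\|\Delta u\|_\infty+r^{-d/2}\|\nabla u\|_2\big)\qquad(0<r\le1) \tag{4}
$$
and $\|\nabla U\|_\infty\le C\|\Delta U\|_\infty$. The log-Lipschitz constant of $\nabla U$ is also at most $C\|\Delta U\|_\infty$.

Suppose $\rho\ge c$ and $|\nabla\rho|\le C$. The maximum principle for $(-\varepsilon^2\Delta+e^U)\partial_iU=\partial_i\rho$ bounds $\nabla U$. It then bounds $\varepsilon^2\Delta\partial_iU$, and hence $\varepsilon^2\nabla^2U$. This proves the assertion made about (L).

**Density bound.** Let $d\ge2$. The field $E_f$ is log-Lipschitz, with a constant integrable in time, so $f$ is transported by a measure-preserving flow. By (H2),
$$
\|\rho_f(t)\|_\infty\le C\Big(1+\int_0^t\|E_f\|_\infty\,ds\Big)^d. \tag{5}
$$
The analogous bound holds when $f_0$ is transported by $E_g$.

**Coupling.** We use the superposition principle [AC]. It states that a narrowly continuous curve of probability measures solving a continuity equation, with a Borel velocity field integrable against it, is the family of time marginals of a random integral curve.

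Hence any coupling of $f_0$ and $g_0$ extends to random curves with
$$
\ddot X_t=E_f(t,X_t),\qquad \ddot Y_t=E_g(t,Y_t),\qquad (X_t,\dot X_t)\sim f(t),\qquad (Y_t,\dot Y_t)\sim g(t).
$$
We lift the curves to $\mathbb R^d$ so that $|X_0-Y_0|$ equals the torus distance $\operatorname{dist}(X_0,Y_0)$. We put $\xi_t=X_t-Y_t$.

The next lemma is a version of Loeper's inequality [Lo].

**Lemma 5.** *Let $X,Y$ be random points of $\mathbb T^d$ with laws $\rho_1,\rho_2$. Suppose that $\rho_2\le M$, and that either $\rho_1\le M$ or $d=1$. Then*
$$\|\rho_1-\rho_2\|_{H^{-1}}\le CM^{1/2}\|\operatorname{dist}(X,Y)\|_{L^2(\mathbb P)}.$$

*Proof.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For smooth $\phi$,
$$|\phi(x)-\phi(y)|\le C\operatorname{dist}(x,y)\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(y)\big).$$
If $d=1$, the term at $x$ can be omitted, by the fundamental theorem of calculus. Take expectations, and use Cauchy–Schwarz and the $L^2$ bound for $\mathcal M$. ∎

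**The dispersion function.** The second formula for $\chi_\mu$, together with one integration by parts in $s$, gives
$$
|\chi_\mu(\lambda,k)|\le C_\mu\min\{1,|k|/|\lambda|\},\qquad |\nabla_k\chi_\mu(\lambda,k)|\le C_\mu/\operatorname{Re}\lambda, \tag{6}
$$
where $C_\mu$ is a Schwartz seminorm of $\mu$. For the last bound, note that
$$\nabla_k\chi_\mu=\int_0^\infty e^{-\lambda s}\big(2sk\,\hat\mu(sk)+|sk|^2\nabla\hat\mu(sk)\big)\,ds.$$

## 3. Proof of Theorem 1

Write $M=M(t)=\|\rho_g(t)\|_\infty\ge1$.

### Dimension one

We first show that the electron density depends contractively on the ion density:
$$
W_1(e^{U_f},e^{U_g})\le W_1(\rho_f,\rho_g). \tag{7}
$$
On the circle, $W_1(\nu,\nu')$ is the least $L^1$ norm of a primitive of $\nu-\nu'$. Let $R$ be a minimizing primitive of $\rho_f-\rho_g$, and set $H=R+\varepsilon^2u'$. Then $H'=e^{U_f}-e^{U_g}$ has the sign of $u$. For smooth nondecreasing $\beta$ with $|\beta|\le1$,
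$$
\int(H-R)\beta(H)=-\varepsilon^2\int u\,H'\beta'(H)\le0 .
$$
Letting $\beta$ tend to the sign function gives $\|H\|_1\le\|R\|_1$, which proves (7).

Next, $\varepsilon^2E=S*\rho-S*e^U$, where $S$ is periodic, $S(x)=\frac12-x$ on $(0,1)$, and $S(0)=0$. We apply Hauray's crossing argument [Ha] to both terms. With $|\cdot|$ the distance to $0$ on $\mathbb T$,
$$|S(a)-S(b)|\le|a-b|+\mathbf 1_{\{|b|\le|a-b|\}}.$$

Let $\nu,\nu'$ be probability measures with $\nu'\le M$. Let $(X',Y')$ be an optimal coupling of them, independent of $(X_t,Y_t)$, and put $r=\operatorname{dist}(X',Y')$. Then
$$
|S(X_t-X')-S(Y_t-Y')|\le|\xi_t|+r+\mathbf 1_{\{\operatorname{dist}(Y_t,Y')\le2|\xi_t|\}}+\mathbf 1_{\{\operatorname{dist}(Y_t,Y')\le2r\}} .
$$
Both $Y'$ and $Y_t$ have density at most $M$. By independence, the two indicators have expectations at most $4M\mathbb E|\xi_t|$ and $4M\mathbb Er$. Thus
$$
\mathbb E|S*\nu(X_t)-S*\nu'(Y_t)|\le5M\big(\mathbb E|\xi_t|+W_1(\nu,\nu')\big).
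$$

Apply this to $(\rho_f,\rho_g)$ and to $(e^{U_f},e^{U_g})$. By (7), $\varepsilon^2\mathbb E|\ddot\xi_t|\le20M\,\mathbb E|\xi_t|$. We weight position and velocity differently, as in [HI, I1]. The function $y=\mathbb E|\xi|+\varepsilon\mathbb E|\dot\xi|$ satisfies $y'\le20M\varepsilon^{-1}y$. For an optimal initial coupling, $y(0)\le2W_1(f_0,g_0)$. Since $W_1(f(t),g(t))\le y(t)/\varepsilon$, part (a) follows.

### Higher dimensions

Take a $W_1$-optimal initial coupling. If (L) holds, put $Q=1$ and $r_0=0$. Otherwise put $Q=\varepsilon^{-2d}$ and $r_0=e^{-Q}$. In both cases $Q\varepsilon^{-2}=\varepsilon^{-2\zeta}$, and
$$
\int_0^T\|E_g\|_\infty\,dt\le CQ^{1/d},\qquad |E_g(t,x)-E_g(t,x')|\le m(t)\,\varepsilon^{-2\zeta}\big(\operatorname{dist}(x,x')+r_0\big),
$$
for some $m\ge M$ with $\int_0^Tm\le C$. In the second case this follows from the log-Lipschitz bound and the inequality $r(1+\log_+(1/r))\le CQ(r+e^{-Q})$.

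Let $[0,t_*]$ be the maximal subinterval of $[0,T]$ on which $\int_0^t\|F\|_\infty\le1$. There $\rho_f\le CQ$, by (5). Define
$$
y(t)=CW_1(f_0,g_0)^{1/2}+r_0+\int_0^t(t-s)\|\ddot\xi_s\|_{L^2(\mathbb P)}\,ds .
$$
Since the torus is bounded, the first term controls the $L^2(\mathbb P)$ norm of $\operatorname{dist}(\xi_0+t\dot\xi_0,0)$. Hence $\|\operatorname{dist}(X_t,Y_t)\|_{L^2(\mathbb P)}+r_0\le y(t)$.

By (3) and Lemma 5, $\|F\|_2\le C\varepsilon^{-2}(Q+M)^{1/2}y$. Since $\ddot\xi=E_g(X)-E_g(Y)+F(X)$,
$$
y''\le m\varepsilon^{-2\zeta}y+CQ^{1/2}\|F\|_2\le Cm\,\varepsilon^{-2\zeta}y .
$$
Gronwall's lemma gives $y+\varepsilon^\zeta y'\le y(0)\exp(C_1\varepsilon^{-\zeta})$.

Choose $C_*=2C_1+2$. Because $2d>d+1$, the contribution of $r_0$ is negligible for small $\varepsilon$. Therefore
$$y+\varepsilon^\zeta y'\le C\exp(-\varepsilon^{-\zeta})\qquad\text{on }[0,t_*].$$
Moreover $\|\Delta u\|_\infty\le C\varepsilon^{-2}(Q+M)$. So (4) gives $\|F\|_\infty\le Cm\,\varepsilon^{-2\zeta}y^{2/(d+2)}$, whose time integral tends to $0$. Thus $t_*=T$ for small $\varepsilon$. Finally,
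$$\sup_{t\le T}W_1(f(t),g(t))\le CW_1(f_0,g_0)+Cy'(T)\to0.\qquad∎$$

## 4. The linearized problem

In §§4–6 we assume (S). We write $\|\cdot\|_{t,\sigma}$ for the norm of $L^2(0,t;H^\sigma(\mathbb T^d))$, and $\|\cdot\|_t=\|\cdot\|_{t,0}$.

Differentiating the Poisson equation and applying the maximum principle inductively shows that $U_g$ is bounded in every $C^m(\mathbb T^d)$. In particular,
$$n:=e^{U_g}=\rho_g+O(\varepsilon^2).$$

Let $Z(t,s,z)=(\mathsf X,\mathsf V)(t,s,z)$ be the state at time $t$ of the characteristic of $g$ that passes through $z=(x,v)$ at time $s$. This flow is symplectic. Together with all their $z$-derivatives,
$$
\mathsf V-v=O(|t-s|),\qquad \mathsf X-x-(t-s)v=O(|t-s|^2).
$$
So $g(t)$ and, by the equation, $\partial_tg(t)$ are uniformly smooth in $z$ and rapidly decaying in $v$.

There is $\tau_0>0$ such that, for $0<t-s\le\tau\le\tau_0$, the relation
$$
\mathsf X(s,t,x,v)=x-(t-s)w \tag{8}
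$$
defines a change of variables $v\mapsto w$. It satisfies $v-w=O(\tau)$, together with all derivatives in $(x,w)$.

Let $J=[t_0,t_1]\subset[0,T]$ have length at most $\tau_0$. For $t\in J$, put
$$
A_G\psi(t,x)=\int_{t_0}^t\!\int\psi(s,x-(t-s)w)\,G(t,s,x,w)\,dw\,ds,\qquad [G]=\sup_{t,s}\|G(t,s)\|_{W^{d+4,1}_{x,w}} .
$$
The following smoothing estimate is essentially due to Han-Kwan and Rousset [HR].

**Lemma 6.** *For $-1\le\sigma\le0$, $\ \|A_G\psi\|_{L^2(J;H^{\sigma+1})}\le C[G]\,\|\psi\|_{L^2(J;H^\sigma)}$.*

*Proof.* Expand $G=\sum_le^{il\cdot x}G_l(t,s,w)$. On the spatial Fourier mode $k$, the operator $A_{G_l}$ has the time kernel $\hat G_l(t,s,(t-s)k)$. This is bounded by $C[G]\langle l\rangle^{-d-2}\langle(t-s)k\rangle^{-2}$. By Schur's test, its norm on $L^2(J)$ is at most $C[G]\langle l\rangle^{-d-2}\langle k\rangle^{-1}$. Multiplication by $e^{il\cdot x}$ has norm at most $C\langle l\rangle$ on $H^{\sigma+1}$. Now sum over $l$. ∎

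The next lemma is a dual form of velocity averaging [GLPS]. Put $\omega(v)=\langle v\rangle^{-d-1}$.

**Lemma 7.** *Let $B(t,z)$ be bounded together with its $z$-derivatives. For $\psi=\psi(t,x)$,*
$$
\int\omega(v)\Big|\int_0^T(B\psi)(t,Z(t,0,z))\,dt\Big|^2dz\le C\|\psi\|_{T,-1/2}^2 .
$$

*Proof.* We may assume that $B$ and $\psi$ are real, and that $\psi$ is supported in one interval $J$. Expand the square as twice an integral over $s<t$. Take $Z(t,0,z)$ as the new variable, and then use (8). The left side becomes $2\langle\psi,A_G\psi\rangle$, where
$$
G=B(t,x,v)\,B(s,Z(s,t,x,v))\,\omega(\mathsf V(0,t,x,v))\,|\det\partial_wv| .
$$
Here $[G]\le C$, so Lemma 6 with $\sigma=-1/2$ concludes the proof. ∎

Define the linear response of the ions, and the linearized operator, by
$$
\mathcal K\psi(t,x)=\int_0^t\!\int(\nabla\psi\cdot\nabla_vg)(s,Z(s,t,x,v))\,dv\,ds,\qquad L=-\varepsilon^2\Delta+n-\mathcal K .
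$$
These operators are *causal*: their output up to time $t$ depends only on their input up to time $t$.

**Lemma 8.** *The operator $\mathcal K$ is bounded on $L^2((0,T)\times\mathbb T^d)$, uniformly in $\varepsilon$. If $|J|\le\tau\le\tau_0$, then $\mathbf 1_J\mathcal K\mathbf 1_J$ differs in norm by at most $C\tau$ from $A_{G_0}\nabla$, where $G_0=\nabla_vg(t_0,x,w)$.*

*Proof.* By (8), $\mathbf 1_J\mathcal K\mathbf 1_J=A_G\nabla$ with $G=(\nabla_vg)(s,Z(s,t,x,v))\,|\det\partial_wv|$. The bounds on $g$, $\partial_tg$ and $Z$ give $[G-G_0]\le C\tau$. Lemma 6 with $\sigma=-1$ proves the second claim and bounds the diagonal blocks.

For the remaining blocks, let $\psi$ and $\phi$ be smooth, with the time support of $\psi$ preceding that of $\phi$. Put
$$I\psi(z)=\int\psi(s,\mathsf X(s,0,z))\,ds,\qquad \{a,b\}=\nabla_xa\cdot\nabla_vb-\nabla_va\cdot\nabla_xb.$$
Since the flow is symplectic and transports $g$,
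$$
\{I\psi,g_0\}(z)=\int(\nabla\psi\cdot\nabla_vg)(s,Z(s,0,z))\,ds .
$$
Apply Lemma 7 with $B=1$, and then with $B=\nabla_vg(s,z)/\omega(\mathsf V(0,s,z))$. This gives
$$
\|\omega^{1/2}I\psi\|_{L^2_z}\le C\|\psi\|_{T,-1/2},\qquad \|\omega^{-1/2}\{I\psi,g_0\}\|_{L^2_z}\le C\|\psi\|_{T,1/2}.
$$
Integration by parts gives
$$
\langle\mathcal K\psi,\phi\rangle=\int I\phi\,\{I\psi,g_0\}\,dz=-\int I\psi\,\{I\phi,g_0\}\,dz .
$$
The two expressions show that each off-diagonal block is bounded on $L^2_tH^{1/2}$ and on $L^2_tH^{-1/2}$, respectively. By interpolation it is bounded on $L^2_tL^2$. Finitely many blocks cover $[0,T]^2$. ∎

Put $\varpi(t)=e^{-\Gamma(t)/\varepsilon}$. This weight is nonincreasing and $\varpi(0)=1$. So $\varpi^2\mathbf 1_{[0,t]}$ is an average of the functions $\mathbf 1_{[0,s]}$, $s\le t$. By Minkowski's inequality, for any spatial norms,
$$
\|a\|_{L^2(0,s)}\le A+B\|b\|_{L^2(0,s)}\ \text{ for all } s\le t\quad\Longrightarrow\quad\|\varpi a\|_{L^2(0,t)}\le A+B\|\varpi b\|_{L^2(0,t)}. \tag{9}
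$$
In particular, inserting the weight does not increase the norm of a causal operator.

**Proposition 9.** *Assume (P). For small $\varepsilon$, all $t\le T$ and all $\psi\in L^2(0,t;H^1)$,*
$$\|\varpi\nabla\psi\|_t\le C\varepsilon^{-2}\|\varpi L\psi\|_{t,-1}.$$

*Proof.* Following [HR], we treat the Penrose condition as ellipticity of a symbol. Put $\Lambda=1-\varepsilon^2\Delta$. We first prove
$$
\|\varpi\Lambda y\|_t\le C\|\varpi Ly\|_t\qquad\text{for }y\in L^2(0,t;H^2). \tag{10}
$$

*Freezing time.* Let $\tau\le\tau_0$ be small, to be fixed independently of $\varepsilon$. Partition $[0,t]$ into boundedly many intervals of length at most $\tau$, on the interior of which $\gamma$ is constant. Let $J=[t_0,t_1]$ be one of them. On $[t_0,\infty)$, consider
$$L_0=-\varepsilon^2\Delta+\rho_g(t_0,x)-A_{G_0}\nabla .$$
The Laplace transform in time turns $A_{G_0}\nabla$ into the operator with symbol $-\chi_{g(t_0,x,\cdot)}(\lambda,k)$. Since $\chi$ is homogeneous of degree $0$ in $(\lambda,k)$, it turns $L_0\Lambda^{-1}$ into $\operatorname{Op}(p)$, where
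$$
p(x,k)=\frac{\mathcal D_{g(t_0,x,\cdot)}(\varepsilon\lambda,\varepsilon k)}{1+\varepsilon^2|k|^2}=1+\frac{\rho_g(t_0,x)-1+\chi_{g(t_0,x,\cdot)}(\lambda,k)}{1+\varepsilon^2|k|^2}.
$$
Here $\operatorname{Op}(p)=\sum_le^{il\cdot x}p_l(-i\nabla)$ when $p=\sum_le^{il\cdot x}p_l(k)$.

*Inverting the symbol.* Let $\operatorname{Re}\lambda\ge\sigma_0:=\gamma(t_0)/\varepsilon+1/\tau$. By (P) and (6),
$$
|p|\ge c,\qquad|\partial_x^\alpha p|\le C_\alpha,\qquad|\nabla_k\partial_x^\alpha p|\le C_\alpha(\tau+\varepsilon).
$$
The same upper bounds hold for $1/p$. For any two symbols, the definition of $\operatorname{Op}$ gives
$$
\|\operatorname{Op}(q)\|\le\sum_l\|q_l\|_\infty,\qquad
\|\operatorname{Op}(q)\operatorname{Op}(p)-\operatorname{Op}(qp)\|\le\sum_{l,l'}|l|\,\|\nabla_kq_{l'}\|_\infty\|p_l\|_\infty .
$$
So $\operatorname{Op}(1/p)$ is a left and right inverse of $\operatorname{Op}(p)$ up to errors $O(\tau+\varepsilon)$. For small $\tau$ and $\varepsilon$, the operator $\operatorname{Op}(p)$ therefore has a uniformly bounded inverse, holomorphic in $\lambda$.

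By the Paley–Wiener theorem, $L_0\Lambda^{-1}$ has a bounded causal inverse on $L^2([t_0,\infty),e^{-2\sigma_0s}ds;L^2_x)$. On $J$, the weights $e^{-\sigma_0(s-t_0)}$ and $\varpi(s)/\varpi(t_0)$ agree up to a factor $e$. Thus
$$\|\varpi\Lambda y\|_{L^2(J;L^2)}\le C\|\varpi L_0y\|_{L^2(J;L^2)},$$
with $C$ independent of $\tau$.

*Unfreezing.* By Lemma 8, $\mathbf 1_JL\mathbf 1_J-L_0$ is causal and has norm $O(\tau+\varepsilon^2)$ on $L^2(J;L^2)$. Fix $\tau$ small enough to absorb this error, using (9). Lemma 8 also bounds the contribution of earlier times, so
$$
\|\varpi\Lambda y\|_{L^2(J;L^2)}\le C\|\varpi Ly\|_{L^2(J;L^2)}+C\|\varpi y\|_{t_0}.
$$
Induction over the intervals proves (10).

*Sources in $H^{-1}$.* Put $\psi_1=\Lambda^{-1}L\psi$. By Plancherel,
$$\|\varpi\psi_1\|_t+\varepsilon\|\varpi\nabla\psi_1\|_t\le C\varepsilon^{-1}\|\varpi L\psi\|_{t,-1}.$$
The operator $\Lambda-L=1-n+\mathcal K$ is causal and bounded on $L^2$. So $y=\psi-\psi_1=\Lambda^{-1}(\Lambda-L)\psi$ lies in $L^2_tH^2$, and $Ly=(\Lambda-L)\psi_1$. By (10),
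$$\varepsilon\|\varpi\nabla y\|_t\le\|\varpi\Lambda y\|_t\le C\|\varpi\psi_1\|_t.$$
Adding the bounds for $\psi_1$ and $y$ completes the proof. ∎

## 5. High frequencies of the perturbed density

For $\kappa\ge1$, let $a^\flat$ and $a^\sharp$ be the parts of $a$ with spatial frequencies $|k|\le\kappa$ and $|k|>\kappa$. For the coupling of §2, define
$$
\Xi_t=\min\Big\{1,\ \sup_{s\le t}\big(|\xi_s|+|\dot\xi_s|\big)\Big\}.
$$

**Lemma 10.** *Suppose that $d=1$, or that $\rho_f\le C$ on $[0,t]$. Then*
$$\|(\rho_f-\rho_g)^\sharp\|_{t,-1}\le C\kappa^{-1/(d+3)}\|\Xi_t\|_{L^2(\mathbb P)}.$$

*Proof.* Write $\Xi=\Xi_t$ and $D=\|\Xi\|_{L^2(\mathbb P)}$. Let $q\ge1$, and let $\phi(s,x)$ have frequencies in $q<|k|\le2q$, with $\|\phi\|_t=1$. By duality and summation over $q=2^j\kappa$, it suffices to prove
$$
\mathbb E\Big|\int_0^t\big(\phi(s,X_s)-\phi(s,Y_s)\big)\,ds\Big|\le Cq^{1-1/(d+3)}D. \tag{11}
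$$

Choose a Schwartz function $\vartheta$ with $\hat\vartheta=1$ on $\{|k|\le2\}$, and put $\vartheta_q=q^d\vartheta(q\,\cdot)$. Then
$$\phi(s,x+a)=\int_{\mathbb R^d}\vartheta_q(a-y)\,\phi(s,x+y)\,dy.$$
For $R\ge1$, let $\nu_R$ be the probability measure on $\mathbb R^d$ with density $c_d(q/R)^d\langle qy/R\rangle^{-d-1}$. If $|a|\le R/q$, then $\langle qy/R\rangle\le C\langle q(y-a)\rangle$. So Cauchy–Schwarz gives, for every function $H$,
$$
\int\big(|\vartheta_q|+q^{-1}|\nabla\vartheta_q|\big)(a-y)\,|H(y)|\,dy\le CR^{d/2}\|H\|_{L^2(\nu_R)}. \tag{12}
$$
Fix $R\in[1,q]$. We split the expectation in (11) according to the size of $\Xi$.

*The event $\Xi<R/q$.* Here the truncation in the definition of $\Xi$ is inactive. Put
$$
I_s(y)=\int_s^t\phi(s',Y_{s'}+y)\,ds',\qquad \beta_s(y)=\vartheta_q(\xi_s-y)-\vartheta_q(-y).
$$
Since $g_0\le C\omega$, Lemma 7 gives $\mathbb E|I_s(y)|^2\le C/q$ for all $s$ and $y$. Integrating by parts in time,
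$$
\int_0^t\big(\phi(s,X_s)-\phi(s,Y_s)\big)\,ds=\int\beta_0I_0\,dy+\int_0^t\!\int\dot\beta_sI_s\,dy\,ds .
$$
We have $\dot\beta_s=\dot\xi_s\cdot\nabla\vartheta_q(\xi_s-y)$ and $\beta_0=\int_0^1\xi_0\cdot\nabla\vartheta_q(r\xi_0-y)\,dr$. By (12), the right side is at most
$$
CqR^{d/2}\,\Xi\,\Big(\|I_0\|_{L^2(\nu_R)}+\int_0^t\|I_s\|_{L^2(\nu_R)}\,ds\Big)
$$
in absolute value. By Cauchy–Schwarz, this event contributes at most $Cq^{1/2}R^{d/2}D$ to (11).

*The event $\Xi\ge R/q$.* Its probability is at most $(qD/R)^2$. Since $\rho_g\le C$, the term $\phi(s,Y_s)$ contributes at most $CqD/R$. If $\rho_f\le C$, so does the term $\phi(s,X_s)$. In that case the choice $R=q^{1/(d+2)}$ gives the bound $Cq^{1-1/(d+2)}D$, which implies (11).

If $d=1$, we split this event further into the events
$$\Omega_{R'}=\{R'/(2q)\le\Xi<R'/q\},\qquad R'=2R,4R,\dots$$
On $\Omega_{R'}$ we have $\operatorname{dist}(X_s,Y_s)\le\Xi<R'/q$. So (12) gives
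$$|\phi(s,X_s)|\le C(R')^{1/2}\|\phi(s,Y_s+\cdot)\|_{L^2(\nu_{R'})}.$$
Since $\rho_g\le C$, we have $\mathbb E\int_0^t\|\phi(s,Y_s+\cdot)\|^2_{L^2(\nu_{R'})}ds\le C$. Also $\mathbb P(\Omega_{R'})^{1/2}\le2qD/R'$. Thus $\Omega_{R'}$ contributes at most $Cq(R')^{-1/2}D$.

Summing over $R'$, the left side of (11) is at most $CqD\,(q^{-1/2}R^{1/2}+R^{-1/2})$. The choice $R=q^{1/2}$ proves (11). ∎

## 6. Proofs of Theorem 2 and Corollary 3

Choose the initial coupling to be optimal for whichever distance realizes the minimum defining $\delta$. We may assume $\delta\le1$. Then
$$\|\Xi_0\|_{L^2(\mathbb P)}+\mathbb E\big(|\xi_0|+|\dot\xi_0|\big)\le C\delta.$$
Since $E_g$ is uniformly Lipschitz, Gronwall's lemma gives
$$
\sup_{s\le t}\big(|\xi_s|+|\dot\xi_s|\big)\le C\big(|\xi_0|+|\dot\xi_0|\big)+C\int_0^t|F(s,X_s)|\,ds. \tag{13}
$$

Let $\theta\in(0,1)$ be a small constant, to be chosen. The constants $C$ below do not depend on it. Put
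$$
\kappa=(\theta\varepsilon^4)^{-(d+3)},\qquad \eta_*=\theta\varepsilon^2\kappa^{-d-1}=c_\theta\,\varepsilon^{N-2},\qquad \eta(t)=\|\Xi_t\|_{L^2(\mathbb P)}+\|F\|_t .
$$
For fixed $\varepsilon$ the field $F$ is bounded (use (5) if $d\ge2$). So $\eta$ is continuous and nondecreasing, and $\eta(0)<\eta_*$ for small $\varepsilon$.

Let $[0,t_*]$ be the maximal subinterval of $[0,T]$ on which
$$
\eta(t)\le\eta_*\qquad\text{and, if }d\ge2,\qquad\int_0^t\|F\|_\infty\,ds\le1. \tag{14}
$$
Below, $t\le t_*$. If $d\ge2$, then $\rho_f\le C$ on this interval, by (5).

**Step 1: bounds at a fixed time.** By (3) and Lemma 5, $\varepsilon^2\|F(t)\|_2\le C\eta(t)$. If $d\ge2$, then $\|\Delta u\|_\infty\le C\varepsilon^{-2}$, and (4) gives
$$\|F(t)\|_\infty\le C\varepsilon^{-2}\eta_*^{2/(d+2)}\le C\varepsilon^4.$$
So the second inequality in (14) is strict for small $\varepsilon$.

Since $\int n(e^u-1)=0$, the function $u(t)$ vanishes somewhere. Hence $\|u\|_\infty\le C\|F\|_\infty$, and for $d=1$ also $\|u\|_\infty\le\|F\|_2$. Therefore, in every dimension and for small $\varepsilon$,
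$$
\|u(t)\|_\infty\le\varepsilon^3,\qquad\|u(t)\|_2\le C\|F(t)\|_2. \tag{15}
$$
The second bound is Poincaré's inequality. It applies because $u$ has mean zero for the weight $n(e^u-1)/u$, which is bounded above and below.

**Step 2: the field along the rough trajectories.** We claim that
$$
\int|F|^2\,d\rho_f\le C\|F\|_2^2,\qquad\int|F^\sharp|^2\,d\rho_f\le C\|F^\sharp\|_2^2. \tag{16}
$$
For $d\ge2$ this follows from $\rho_f\le C$.

For $d=1$, let $a$ be either $F$ or $F^\sharp=F-F^\flat$. Then $\varepsilon^2a'=\rho_f-b$ with $\|b\|_\infty\le C$. Indeed, $\varepsilon^2F'=\rho_f-\rho_g-n(e^u-1)$, and $\varepsilon^2\|(F^\flat)'\|_\infty\le C\kappa^{3/2}\eta_*\le C$.

All jumps of $a$ are upward. At a jump, convexity gives
$$\Big(\frac{a_++a_-}2\Big)^2(a_+-a_-)\le\frac{a_+^3-a_-^3}3.$$
By the chain rule for $BV$ functions, $\int_{\mathbb T}a^2\,da\le\int_{\mathbb T}d(a^3/3)=0$. Thus $\int a^2\,d\rho_f\le\int a^2b\,dx$, which proves (16).

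Combining (13) and (16), we obtain
$$
\eta(t)+W_1(f(t),g(t))\le C\delta+C\|F\|_t. \tag{17}
$$

**Step 3: high frequencies.** Lemma 10 gives $\|(\rho_f-\rho_g)^\sharp\|_{t,-1}\le C\theta\varepsilon^4\eta(t)$. By (15) and Lemma 8, the high-frequency parts of $n(e^u-1)$ and of $\mathcal Ku$ are at most $C\kappa^{-1}\eta(t)$ in the same norm. Since $-\varepsilon^2\Delta u=\rho_f-\rho_g-n(e^u-1)$, it follows that
$$
\|F^\sharp\|_t+\|(\rho_f-\rho_g-\mathcal Ku)^\sharp\|_{t,-1}\le C\theta\varepsilon^2\eta(t). \tag{18}
$$

**Step 4: low frequencies.** Let $\phi=\phi^\flat$ be smooth, with $\|\phi\|_{t,1}\le1$. Put
$$
\Phi(s,z)=\int_s^t\phi(s',\mathsf X(s',s,z))\,ds',\qquad\Psi=\nabla_v\Phi .
$$
Then $(\partial_s+v\cdot\nabla_x+E_g\cdot\nabla_v)\Phi=-\phi$ and $\Phi(t)=0$. Integration by parts in $v$ gives $\langle\mathcal Ku,\phi\rangle=\int_0^t\!\int F\cdot\Psi\,dg\,ds$. Testing both Vlasov equations against $\Phi$, we find
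$$
\langle\rho_f-\rho_g-\mathcal Ku,\phi\rangle=\int\Phi(0)\,d(f_0-g_0)+\int_0^t\!\int(F^\flat+F^\sharp)\cdot\Psi\,d(f-g)\,ds. \tag{19}
$$

*The initial term* equals $\int_0^t\mathbb E[\phi(s,\tilde X_s)-\phi(s,Y_s)]\,ds$, where $\tilde X_s=\mathsf X(s,0,X_0,\dot X_0)$. We have $\operatorname{dist}(\tilde X_s,Y_s)\le C\Xi_0$. If $d\ge2$, the law of $\tilde X_s$ has bounded density, as in (5). By Lemma 5, this term is at most $C\delta$.

*The term with $F^\flat$.* Bernstein's inequality gives
$$
\|\Psi(s)\|_{L^\infty_z}\le C\kappa^{d/2},\qquad\|\nabla_z\Psi(s)\|_{L^\infty_z}\le C\kappa^{d/2+1},\qquad\|(F^\flat\cdot\Psi)(s)\|_{W^{1,\infty}_z}\le C\kappa^{d+1}\|F(s)\|_2 .
$$
Using the coupling, this term is at most
$$C\kappa^{d+1}\|F\|_t\,\mathbb E\,\Xi_t\le C\kappa^{d+1}\eta_*\,\eta(t)=C\theta\varepsilon^2\eta(t).$$

*The term with $F^\sharp$.* Since $Z$ transports $g$ and $\rho_g\le C$,
$$\|\Psi(s)\|_{L^2(g(s))}\le C\int_s^t\|\nabla\phi(s')\|_2\,ds'\le C.$$
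Using the coupling again, $\|\Psi(s)\|_{L^2(f(s))}\le C+C\kappa^{d/2+1}\eta_*\le C$. By Cauchy–Schwarz, (16) and (18), this term is at most $C\|F^\sharp\|_t\le C\theta\varepsilon^2\eta(t)$.

Inserting these three bounds in (19) gives
$$
\|(\rho_f-\rho_g-\mathcal Ku)^\flat\|_{t,-1}\le C\delta+C\theta\varepsilon^2\eta(t). \tag{20}
$$

**Step 5: conclusion.** The Poisson equations give
$$Lu=(\rho_f-\rho_g-\mathcal Ku)-n(e^u-1-u).$$
By (15), the last term has norm at most $C\varepsilon^3\|F\|_t$. Together with (17), (18) and (20), this yields
$$
\|Lu\|_{t,-1}\le C\delta+C(\theta+\varepsilon)\varepsilon^2\|F\|_t\qquad\text{for all }t\le t_* .
$$
By (9) and Proposition 9,
$$
\|\varpi F\|_t\le C\varepsilon^{-2}\delta+C(\theta+\varepsilon)\|\varpi F\|_t .
$$
Fix $\theta$ and $\varepsilon_0$ small enough to absorb the last term. Then (17) gives
$$
\eta(t)+W_1(f(t),g(t))\le C\varepsilon^{-2}e^{\Gamma(t)/\varepsilon}\delta\le Cc\,\varepsilon^{N-2}.
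$$
If $c$ is small, this is at most $\eta_*/2$. Both inequalities in (14) are then strict, so $t_*=T$. Theorem 2 follows. ∎

**Proof of Corollary 3.** By the uniform bounds of §4 and the Arzelà–Ascoli theorem, $g_\varepsilon(t,x,\cdot)\to\bar g(t,x,\cdot)$ in the Schwartz topology, uniformly in $(t,x)$. By (6), $\mathcal D_{g_\varepsilon}-\mathcal D_{\bar g}\to0$ uniformly. So (P) for $\bar g$ implies (P) for $g_\varepsilon$ when $\varepsilon$ is small. In case (a) we have $\delta\le\varepsilon^{N+1/2}$, and Theorem 2 applies.

For (b), put $\gamma_*(t)=\sup_x\gamma[\bar g(t,x,\cdot)]$. By (6), $|\mathcal D_{\bar g}|\ge c$ outside a bounded set of $(\lambda,k)$. Moreover $\mathcal D_{\bar g}$ is jointly continuous in $(t,x,\lambda,k)$ for $\operatorname{Re}\lambda>0$. Hence $\gamma_*$ is bounded and upper semicontinuous.

We can therefore choose a step function $\gamma$ with $\Gamma(T)<b$ whose value on each step strictly exceeds $\gamma_*$ on the closure of that step. By compactness, $\bar g$ satisfies (P) with this $\gamma$. Theorem 2 applies again. ∎

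## 7. Proof of Theorem 4

We use a bootstrap in the style of Guo and Strauss [GS], followed by the rescaling used in [HH].

**The growing mode.** By assumption, $\mathcal D_\mu$ has a zero with $\operatorname{Re}\lambda>b/T$. By Rouché's theorem, such a zero persists under small changes of $k$. So for $P$ large there is one with $k\in(2\pi/P)\mathbb Z^d$.

The zeros form a bounded set, by (6). Among those with $k$ in this lattice, choose $(\lambda_0,k)$ with $\sigma=\operatorname{Re}\lambda_0$ maximal. Then $k\neq0$ and $\sigma>b/T$. By (6) and compactness,
$$
|\mathcal D_\mu(\lambda,k')|\ge c(1+|k'|^2)\qquad\text{for }\operatorname{Re}\lambda\ge\tfrac32\sigma,\quad k'\in(2\pi/P)\mathbb Z^d. \tag{21}
$$

We work with $\varepsilon=1$ on $(\mathbb R/P\mathbb Z)^d$, with normalized Lebesgue measure. For $f=\mu+h$, the system reads
$$
\partial_th+v\cdot\nabla_xh=\nabla U\cdot\nabla_v(\mu+h),\qquad(1-\Delta)U=\rho_h-(e^U-1-U).
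$$
For $\alpha>0$, its linearization has the solution
$$
U^1=\alpha\operatorname{Re}e^{\lambda_0t+ik\cdot x},\qquad h^1=\alpha\operatorname{Re}\Big(e^{\lambda_0t+ik\cdot x}\,\frac{ik\cdot\nabla\mu}{\lambda_0+ik\cdot v}\Big).
$$

The phase-space vector field
$$
B=\operatorname{Re}\Big(\frac{-ik\,e^{ik\cdot x}}{(\lambda_0+ik\cdot v)^2},\ \frac{-ik\,e^{ik\cdot x}}{\lambda_0+ik\cdot v}\Big)
$$
is divergence free, and it is bounded together with all its derivatives. For small $\alpha$, take $f(0)=(\mathrm{id}+\alpha B)_\#\mu$. This datum is nonnegative and satisfies (H2). It is obtained from $\mu$ by moving each point by $O(\alpha)$. Moreover, $h(0)=h^1(0)+O(\alpha^2)$ in every Schwartz seminorm.

**An energy estimate.** Let $m=d+2$. For a small $\beta>0$, define
$$
\|h\|_*^2=\sum_{|p|+|q|\le m}\beta^{2|q|}\,\|\langle v\rangle^{d+3}\partial_x^p\partial_v^qh\|_{L^2_{x,v}}^2 .
$$
While $\|h\|_*$ is small, the implicit function theorem gives $\|U\|_{H^{m+2}}\le C\|h\|_*$. The standard local theory provides a classical solution as long as this smallness persists.

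Differentiate the equation for $h$. The commutator with $v\cdot\nabla_x$ replaces a $v$-derivative by an $x$-derivative, so it gains a factor $\beta$. The nonlinear term is handled by Sobolev product estimates in $x$, since $m-1>d/2$. We obtain
$$
\frac d{dt}\|h\|_*\le C\beta\|h\|_*+C_\beta\|h\|_*^2+C_\beta\|U\|_{H^{m+1}} .
$$
Fix $\beta$ small, and interpolate $H^{m+1}$ between $H^{m+2}$ and $L^2$. There is then $c_1>0$ such that, while $\|h\|_*\le c_1$,
$$
\frac d{dt}\|h\|_*\le\frac\sigma2\|h\|_*+C\|U\|_2. \tag{22}
$$

**The bootstrap.** Put $a(t)=\alpha e^{\sigma t}$. Let $\theta$ be a small constant, and define $t_\alpha$ by $a(t_\alpha)=\theta$. Consider the maximal initial subinterval of $[0,t_\alpha]$ on which
$$\|h(t)\|_*\le c_1,\qquad\|U-U^1\|_{t,2}\le a(t).$$
On it, $\|U\|_t\le Ca(t)$. Integrate (22), and split the time integral into unit intervals. This gives $\|h(t)\|_*\le Ca(t)$.

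Let $L$ be the operator of §4 for $g=\mu$ and $\varepsilon=1$. Its Fourier–Laplace symbol is $\mathcal D_\mu$. Duhamel's formula for free transport gives
$$
\begin{aligned}
L(U-U^1)={}&\int(h-h^1)(0,x-tv,v)\,dv-(e^U-1-U)\\
&+\int_0^t\!\int(\nabla U\cdot\nabla_vh)(s,x-(t-s)v,v)\,dv\,ds .
\end{aligned}
$$
The right side has $L^2_x$ norm at most $Ca(t)^2$. By (21) and the Paley–Wiener theorem, $L$ has a causal inverse from $L^2_tL^2$ to $L^2_tH^2$, bounded for the weight $e^{-3\sigma t/2}$. Hence
$$\|U-U^1\|_{t,2}\le Ce^{3\sigma t/2}\,\alpha^2e^{\sigma t/2}=Ca(t)^2.$$
For small $\theta$, independent of $\alpha$, the bootstrap therefore closes on $[0,t_\alpha]$.

The $L^2$ norm of $\nabla U$ over the time interval $[t_\alpha-1,t_\alpha]$ is at least $c\theta-C\theta^2$. So, for small $\theta$, there is $t'\le t_\alpha$ with $\|\nabla U(t')\|_2\ge c\theta/2$.

**The velocity distribution changes.** The energy
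$$
\frac12\iint|v|^2f+\frac12\int|\nabla U|^2+\int(Ue^U-e^U+1)
$$
is conserved, and its last integrand is nonnegative. Initially it equals $\frac12\int|v|^2\mu+O(\alpha)$. Thus $\iint|v|^2h(t')\le-c\theta^2$ for small $\alpha$.

We also have $\iint\langle v\rangle^3|h(t')|\le C$. So there is $R$, independent of $\alpha$, such that
$$
\iint\min\{|v|^2,R^2\}\,h(t')\,dx\,dv\le-c\theta^2/2. \tag{23}
$$

**Rescaling.** Put $\varepsilon_j=1/(jP)$ and $\alpha=c'e^{-b/\varepsilon_j}$, with $c'$ a small constant. Then
$$f_j(t,x,v)=f(t/\varepsilon_j,x/\varepsilon_j,v)$$
solves (1) on $\mathbb T^d$ with $\varepsilon=\varepsilon_j$, and $W_2(f_j(0),\mu)\le C\alpha\le e^{-b/\varepsilon_j}$.

The time $t_j=\varepsilon_jt'$ is at most $b/\sigma+O(\varepsilon_j)$, which is less than $T$ for large $j$. The test function in (23) is Lipschitz and independent of $x$, so (23) is unchanged by the rescaling. It bounds $W_1(f_j(t_j),\mu)$ from below, uniformly in $j$.

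**Existence of unstable profiles.** For the measure $\frac12(\delta_{e_1/2}+\delta_{-e_1/2})$, the first formula for $\chi$ gives
$$\mathcal D(\lambda,e_1)=2+\frac{\lambda^2-1/4}{(\lambda^2+1/4)^2}.$$
This is negative for small $\lambda>0$ and positive for large $\lambda$. After mollification by a narrow even kernel, $\mathcal D(\lambda,e_1)$ is still real for $\lambda>0$ and still changes sign. The mollified profile therefore has $\gamma[\mu]>0$. ∎

## References

[AC] L. Ambrosio, G. Crippa, *Continuity equations and ODE flows with non-smooth velocity*, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014).

[GI] M. Griffin-Pickering, M. Iacobelli, *Stability in quasineutral plasmas with thermalized electrons*, arXiv:2307.07561.

[GLPS] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).

[Gr] E. Grenier, *Oscillations in quasineutral plasmas*, Comm. Partial Differential Equations 21 (1996).

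[GS] Y. Guo, W. Strauss, *Nonlinear instability of double-humped equilibria*, Ann. Inst. H. Poincaré Anal. Non Linéaire 12 (1995).

[Ha] M. Hauray, *Mean field limit for the one dimensional Vlasov–Poisson equation*, Séminaire Laurent Schwartz, EDP et applications (2012–2013).

[HH] D. Han-Kwan, M. Hauray, *Stability issues in the quasineutral limit of the one-dimensional Vlasov–Poisson equation*, arXiv:1311.6397.

[HI] D. Han-Kwan, M. Iacobelli, *The quasineutral limit of the Vlasov–Poisson equation in Wasserstein metric*, arXiv:1412.4023.

[HK] D. Han-Kwan, *Quasineutral limit of the Vlasov–Poisson system with massless electrons*, arXiv:1004.0932.

[HR] D. Han-Kwan, F. Rousset, *Quasineutral limit for Vlasov–Poisson with Penrose stable data*, arXiv:1508.07600.

[I1] M. Iacobelli, *A new perspective on Wasserstein distances for kinetic problems*, arXiv:2104.00963.

[I2] M. Iacobelli, *Quasineutral plasmas and the geometry of kinetic stability*, arXiv:2605.28435.

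[Lo] G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006).
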